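\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hrm}{\mathrm{H}}
\newcommand{\Lrm}{\mathrm{L}}
\newcommand{\hfrak}{\mathfrak{h}}
\newcommand{\afrak}{\mathfrak{a}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\ebf}{\mathbf{e}}
\newcommand{\fbf}{\mathbf{f}}
\newcommand{\hbf}{\mathbf{h}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Bern}{\mathrm{Bern}}
\newcommand{\Cas}{\mathrm{Cas}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
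\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\title[Filtrations on Cherednik algebra representations]{Filtrations on Cherednik algebra representations:\\ a short proof of Ma's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gorsky, Oblomkov, Rasmussen and Shende model the homology of the $(m,n)$ torus knot on the finite-dimensional representation $\Lrm_{m/n}$ of a rational Cherednik algebra, equipped with one of several filtrations. By a theorem of Ma, the algebraic and the inductive filtrations agree. We give a short proof of this theorem. Following a construction of Griffeth, we use a metric of minimal norm to put a second grading on $\Lrm_{m/n}$. A trace inequality shows that the proportion of the spherical part on which the theorem could fail does not decrease when $m$ is replaced by $m+n$. The degree of the punctual Hilbert scheme forces this proportion to tend to zero.
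\end{abstract}
\maketitle

\section{Introduction}

Khovanov--Rozansky homology assigns to a knot a triply graded vector space whose Euler characteristic is the HOMFLY polynomial. For torus knots, Gorsky, Oblomkov, Rasmussen and Shende \cite{gors} proposed a description of it by representation theory.

Let $m\geq 1$ and $n\geq 2$ be coprime. The rational Cherednik algebra of $S_n$ at the parameter $m/n$ has exactly one finite-dimensional simple module $\Lrm_{m/n}$. Its hook isotypic components, graded by the Euler element, account for two of the three gradings. The third is to come from a filtration, for which \cite{gors} offers three constructions:
\begin{itemize}
\item $F^\alg$ is built from the powers of the ideal generated by symmetric polynomials of positive degree (Section \ref{sec:alg}).
\item $F^\ind$ is built along the Euclidean algorithm for $(m,n)$ (Section \ref{sec:ind}). It lives on $\Lrm_{m/n}$ if $m>n$, and on the $S_n$-invariants in every case.
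\item $F^{\mathrm{geom}}$ comes from the cohomology of a Hitchin fiber. It is studied in \cite{oy} and plays no role here.
\end{itemize}
Our subject is the following statement, which is \cite[Conjecture 4.12]{gors} and the main theorem of \cite{ma}.

\begin{thm}[Ma]\label{main}
For every $i\in\Z$,
\[
\begin{cases}
F_i^\alg\Lrm_{m/n}=F_i^\ind\Lrm_{m/n}&\text{if }m>n,\\
F_i^\alg(\Lrm_{m/n})^{S_n}=F_i^\ind(\Lrm_{m/n})^{S_n}&\text{for all $m\geq1$ coprime to $n$.}
\end{cases}
\]
\end{thm}

The argument of \cite{ma} is a double induction. It uses explicit generators of the kernel of the Dunkl form, rank computations for matrices over coinvariant algebras, and a case-by-case elimination of leading monomials. The proof below has none of these steps and quotes no statement of \cite{ma}.

\subsection{Proof strategy}
Section \ref{sec:prelim} contains the definitions. In Section \ref{sec:grading} we choose the Hermitian metric on $\Lrm_c$, $c=m/n$, for which the generators $x_i,y_i$ have the least norm. They then split as $x_i=X_i-Y_i^*$ and $y_i=Y_i+X_i^*$, where the $X_i,Y_i$ commute and have degree one for a new grading. Let $F$ be the filtration defined by this grading. For $c>1$, one trace inequality shows both that $F$ is generated by its sign part, and that every $\C[X,Y]\rtimes S_n$-submodule takes up at least as large a share of the invariants as of the sign part.

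In Section \ref{sec:shift} we show that the shift from $c-1$ to $c$ preserves the grading. So $F$ obeys the shift rule in the definition of $F^\ind$.

In Section \ref{sec:symbol} we introduce a submodule $T_c$ which measures the difference between $F$ and $F^\alg$. Its share of the invariants is nondecreasing along $c,c+1,c+2,\dots$, and a dimension count shows that this share tends to zero. Hence $T_c=0$. The theorem is deduced in Section \ref{sec:finish}.

\subsection{Remarks}
The closest earlier work is Griffeth's proof of the $n!$ theorem \cite{griffeth}. It treats the Cherednik algebra with no scalar term in the commutation relation. For that algebra it contains the minimal metric, the commuting operators, the second grading and the socle argument. Proposition \ref{rotation}, Lemma \ref{socle} and Corollary \ref{generation}(1) are the counterparts for $\Lrm_c$, with essentially the same proofs, which we give in full. Behind them are the method of Kempf and Ness \cite{kn} and Simpson's construction of Hodge structures on rigid local systems \cite{simpson}. Inequality (\ref{king}) is the slope inequality familiar from quiver representations \cite{king}.

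The additional steps are Proposition \ref{hooks} and Sections \ref{sec:shift} and \ref{sec:symbol}. The principle that repeated shifts lead to the Hilbert scheme is due to Gordon and Stafford \cite{gs}. The descriptions (\ref{falg}) and (\ref{fring}) of $F^\alg$ also appear in \cite{ma}. In \cite{ma2}, Ma identifies a reindexing of $F^\alg$ with a filtration coming from Saito's Hodge modules.

Apart from the standard facts of Section \ref{sec:prelim} and classical invariant theory, we need one outside result, which \cite{ma} does not use: the punctual Hilbert scheme is irreducible and has degree $n^{n-2}$ (Theorem \ref{degree}). We use neither Hodge modules nor the $n!$ theorem. Standing conventions are marked with $\spadesuit$.

\section{Rational Cherednik algebras and the two filtrations}\label{sec:prelim}

\subsection{Rational Cherednik algebras}
$\spadesuit$ Throughout, $n\geq2$, $W=S_n$ with reflection representation $\hfrak$, and $c=m/n$ with $m\geq1$ coprime to $n$. The idempotents of the trivial and sign representations are $\e$ and $\e_-$. We write $p_r$ for the $r$-th power sum, $\delta$ for the Vandermonde determinant, and $\mfrak=\C[\hfrak]^W_+$. The ideal $\mfrak$ of $\C[\hfrak]^W$ is generated by $p_2,\dots,p_n$.

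\begin{defn}
The algebra $\Hrm_c$ is generated by $W$ and two families $x_1,\dots,x_n$ and $y_1,\dots,y_n$, each permuted by $W$ under conjugation, with relations
\begin{equation}\label{relations}
\sum_i x_i=\sum_i y_i=0,\qquad [x_i,x_j]=[y_i,y_j]=0,\qquad [y_i,x_j]=\kappa_{ij}.
\end{equation}
Here $\kappa_{ij}=c\,(ij)-\frac1n$ for $i\neq j$, and $\kappa_{ii}=-\sum_{j\neq i}\kappa_{ij}$.
\end{defn}
The Bernstein filtration $F^\Bern$ puts $W$ in degree $0$ and $x_i,y_i$ in degree $1$. Its associated graded algebra is $\C[\hfrak\oplus\hfrak^*]\rtimes W$ \cite{eg}. We will use the standard formulas
\begin{equation}\label{brackets}
[y_i,p_{r+1}(x)]=(r+1)\big(x_i^r-\tfrac1np_r(x)\big),\qquad
[p_{r+1}(y),x_i]=(r+1)\big(y_i^r-\tfrac1np_r(y)\big).
\end{equation}

\subsection{The finite-dimensional representation}
The algebra $\Hrm_c$ acts on $\C[\hfrak]$, the $x_i$ by multiplication and the $y_i$ by Dunkl operators. Let $\epsilon$ denote the constant term. The Dunkl form $(f,g)_c=\epsilon(f(y)g)$ is symmetric, and polynomials of different degrees are orthogonal. The quotient of $\C[\hfrak]$ by its kernel is a simple module $\Lrm_c$ \cite{do}.

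\begin{thm}[\cite{beg}]\label{beg}
The module $\Lrm_c$ is finite-dimensional, it is the only finite-dimensional simple $\Hrm_c$-module, and $\dim\e\Lrm_c=\frac1{m+n}\binom{m+n}{n}$.
\end{thm}
In particular, every $\Hrm_c$-module of the same dimension as $\Lrm_c$ is isomorphic to $\Lrm_c$.

\subsection{The $\mathfrak{sl}_2$-action}
The elements
\[
\ebf=\tfrac12p_2(x),\qquad \fbf=-\tfrac12p_2(y),\qquad \hbf=[\ebf,\fbf]=\tfrac12\sum_i(x_iy_i+y_ix_i)
\]
span a copy of $\mathfrak{sl}_2$, with $[\hbf,x_i]=x_i$, $[\hbf,y_i]=-y_i$, $[\ebf,y_i]=-x_i$ and $[\fbf,x_i]=-y_i$. Eigenvalues of $\hbf$ are called \emph{weights}, and $V(k)$ is the weight $k$ part of a subspace $V\subset\Lrm_c$. A homogeneous polynomial of degree $r$ has weight $r-\drm$, where $\drm=(m-1)(n-1)/2$. The Fourier transform $\Phi=\exp(\frac\pi2(\ebf-\fbf))$ maps $\Lrm_c(k)$ onto $\Lrm_c(-k)$ and conjugates $y_i$ to $-x_i$.

\subsection{The algebraic filtration}\label{sec:alg}
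Put $\afrak^j=\mfrak^j\Lrm_c$, where $\mfrak^j$ is the unit ideal for $j\leq0$.
\begin{defn}[{\cite[Definition 4.6]{gors}}]
$F_i^\alg\Lrm_c$ is the orthogonal complement of $\sum_{2j-k>i}\afrak^j(k)$ for the Dunkl form.
\end{defn}
The form is nondegenerate on $\Lrm_c$ and makes $y_i$ adjoint to $x_i$. So the orthogonal complement of $\afrak^{j+1}$ is
\[
N_j=\{v\in\Lrm_c\mid q(y)v=0\text{ for all }q\in\mfrak^{j+1}\},
\]
and the definition reads
\begin{equation}\label{falg}
F_i^\alg\Lrm_c=\bigoplus_k N_{\lfloor (i+k)/2\rfloor}(k).
\end{equation}

\subsection{The inductive filtration}\label{sec:ind}
The definition relies on two known isomorphisms.
\begin{itemize}
\item \emph{The flip} \cite{cee,gorsky}. For $m,n>1$ there is an isomorphism of graded algebras $\e\Lrm_{m/n}\cong\e\Lrm_{n/m}$, which sends each $p_r$ to a multiple of $p_r$. On the right the group is $S_m$.
\item \emph{The shift} \cite[Section 4]{beg}. For $c>1$, multiplication by $\delta$ is a bijection
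\[\iota:\e\Lrm_{c-1}\to\e_-\Lrm_c\]
which commutes with $q(x)$ and $q(y)$ for every symmetric polynomial $q$. It extends to an isomorphism $\Hrm_c\e_-\otimes_{\e\Hrm_{c-1}\e}\e\Lrm_{c-1}\cong\Lrm_c$.
\end{itemize}
\begin{defn}[{\cite[Theorem 4.1]{gors}}]\label{def:ind}
On $\e\Lrm_{1/n}=\C$, set $F^\ind_{-1}=0$ and $F^\ind_0=\C$. If $1<m<n$, transport $F^\ind$ from $\e\Lrm_{n/m}$ to $\e\Lrm_{m/n}$ by the flip. If $c>1$, give $\Lrm_c$ the tensor product filtration
\[
F^\ind_i\Lrm_c=\sum_{a+b=i}F^\Bern_a\Hrm_c\cdot\iota(F^\ind_b\e\Lrm_{c-1}),
\]
and restrict it to $\e\Lrm_c$.
\end{defn}

\section{A second grading on $\Lrm_c$}\label{sec:grading}

\subsection{A trace identity}
For operators on a finite-dimensional Hilbert space, write $\|a\|^2=\tr(aa^*)$. Expanding $\tr(a[b,[p,q]])$ by the Jacobi identity gives
\begin{equation}\label{jacobi}
\tr([a,b][p,q])=\tr([a,p][b,q])-\tr([a,q][b,p]).
\end{equation}
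For $p=a^*$ and $q=b^*$ this becomes
\begin{equation}\label{norms}
\|[a,b^*]\|^2=\|[a,b]\|^2+\tr([a^*,a][b^*,b]).
\end{equation}

\begin{lem}\label{adjoint}
If $b$ commutes with $a_1,\dots,a_r$ and with $\mu=\sum_i[a_i^*,a_i]$, then $b$ commutes with every $a_i^*$. The same is true for a linear map $b$ between two Hilbert spaces, each equipped with operators $a_1,\dots,a_r$.
\end{lem}
\begin{proof}
By (\ref{norms}), $\sum_i\|[a_i,b^*]\|^2=\tr(\mu[b^*,b])=\tr([b,\mu]b^*)=0$. For two spaces, pass to their direct sum.
\end{proof}

\subsection{The minimal metric}
\begin{prop}[cf.\ {\cite[Section 2]{griffeth}}]\label{rotation}
There exist a $W$-invariant Hermitian inner product on $\Lrm_c$, an orthogonal $W$-stable grading $\Lrm_c=\bigoplus_{i\in\Z}\Lrm_c^i$, and pairwise commuting operators $X_1,\dots,X_n,Y_1,\dots,Y_n$ of degree $1$ such that
\begin{equation}\label{split}
x_i=X_i-Y_i^*,\qquad y_i=Y_i+X_i^*.
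\end{equation}
The group $W$ permutes the $X_i$ and the $Y_i$ by conjugation.
\end{prop}
\begin{proof}
\emph{The metric.} Fix a $W$-invariant inner product. Consider the tuples of operators on $\Lrm_c$ which, together with the given action of $W$, satisfy the relations of $\Hrm_c$. They form a closed set, so one of them minimizes $\sum_i(\|x_i\|^2+\|y_i\|^2)$. By Theorem \ref{beg} it defines a module isomorphic to $\Lrm_c$. After transporting the inner product, we may assume that it is the original tuple.

The self-adjoint operator $\mu=\sum_i([x_i^*,x_i]+[y_i^*,y_i])$ commutes with $W$. If we conjugate the tuple by $\exp(s\mu)$, the quantity being minimized has derivative $-2\|\mu\|^2$ at $s=0$. Hence $\mu=0$.

\emph{Commutativity.} Put $X_i=\frac12(x_i+y_i^*)$ and $Y_i=\frac12(y_i-x_i^*)$, so that (\ref{split}) holds. Put also
\[
A_{ij}=[x_i,y_j^*],\qquad B_{ij}=[y_i,y_j^*],\qquad C_{ij}=[x_j,x_i^*].
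\]
Since $\kappa_{ij}=\kappa_{ji}=\kappa_{ij}^*$, we have
\[
4[X_i,X_j]=A_{ij}-A_{ji},\qquad 4[Y_i,Y_j]=(A_{ij}-A_{ji})^*,\qquad 4[Y_i,X_j]=B_{ij}+C_{ij}.
\]
So it suffices to show that $\sum_{i,j}(\|A_{ij}-A_{ji}\|^2+\|B_{ij}+C_{ij}\|^2)$ vanishes. By (\ref{norms}), the square terms in this sum add up to
\[
\sum_{i,j}\big(2\|A_{ij}\|^2+\|B_{ij}\|^2+\|C_{ij}\|^2\big)=\|\mu\|^2+2\sum_{i,j}\tr(\kappa_{ij}^2).
\]
By (\ref{jacobi}) for $(x_i,y_i,x_j^*,y_j^*)$, the cross terms add up to
\[
2\operatorname{Re}\sum_{i,j}\tr(C_{ij}^*B_{ij}-A_{ij}A_{ji}^*)=-2\sum_{i,j}\tr(\kappa_{ii}\kappa_{jj}).
\]
Finally, (\ref{jacobi}) for $(y_i,y_j,x_i,x_j)$ gives $\tr(\kappa_{ii}\kappa_{jj})=\tr(\kappa_{ij}^2)$. The total is therefore $\|\mu\|^2=0$.

\emph{The grading.} Let $\zeta$ have modulus $1$ and infinite order. Put $x_i'=\zeta X_i-\bar\zeta Y_i^*$ and $y_i'=\zeta Y_i+\bar\zeta X_i^*$. As the $X_i,Y_i$ commute, multiplying all of them by $\zeta$ changes no commutator among the $X_i,Y_i,X_i^*,Y_i^*$. Thus the new tuple satisfies the relations of $\Hrm_c$, and it also has $\mu=0$.

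By Theorem \ref{beg}, some invertible $g$ commuting with $W$ conjugates $x_i,y_i$ to $x_i',y_i'$. By Lemma \ref{adjoint} it also conjugates $x_i^*,y_i^*$ to $(x_i')^*,(y_i')^*$. It follows that $gX_ig^{-1}=\zeta X_i$ and $gY_ig^{-1}=\zeta Y_i$. It also follows that $g^*g$ commutes with $\Hrm_c$, so it is a scalar. Rescale $g$ to be unitary and to have $1$ as an eigenvalue, and set $\Lrm_c^i=\Ker(g-\zeta^i)$. These spaces are mutually orthogonal. Their sum is a nonzero $\Hrm_c$-submodule, so it is $\Lrm_c$.
\end{proof}

\begin{lem}\label{invariants}
Every $W$-invariant polynomial in the $X_i,Y_i$ without constant term acts by zero. Moreover $\ebf,\fbf,\hbf$ have degree $0$, the operators $X_i,Y_i^*$ raise the weight by $1$, and $Y_i,X_i^*$ lower it by $1$.
\end{lem}
\begin{proof}
Such a polynomial commutes with the $X_i,Y_i$ and with $W$. Hence it commutes with
\[
\sum_i\big([X_i^*,X_i]+[Y_i^*,Y_i]\big)=\sum_i[y_i,x_i]\in\C W.
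\]
By Lemma \ref{adjoint} and (\ref{split}) it commutes with $\Hrm_c$, so it is a scalar. It is nilpotent, so it is zero.

The components of $\ebf,\fbf,\hbf$ of degree $\pm2$ are such polynomials or their adjoints, so only the components of degree $0$ remain. For the weights, separate $[\hbf,x_i]=x_i$ and $[\hbf,y_i]=-y_i$ by degree.
\end{proof}

$\spadesuit$ From now on, ``degree'' without qualification refers to the new grading. The line $\C\cdot1=\Lrm_c(-\drm)$ is homogeneous, and we normalize by $1\in\Lrm_c^{\drm}$. We put
\[
F_i\Lrm_c=\bigoplus_{r\leq i}\Lrm_c^r,
\]
and we say that the elements of $\Lrm_c^i(k)$ have \emph{level} $(i+k)/2$. Thus $X_i$ raises the level by $1$, $X_i^*$ lowers it by $1$, and $Y_i,Y_i^*$ preserve it. Since $\Lrm_c=\C[x]\cdot1$, all levels are nonnegative integers by (\ref{split}). A \emph{submodule} will mean a subspace of $\Lrm_c$ stable under $W$ and all $X_i,Y_i$.

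\subsection{An inequality for submodules}
Let $1\leq r<n$. Put $X_{[r]}=X_1+\dots+X_r$, $Y_{[r]}=Y_1+\dots+Y_r$ and $\Omega_r=\sum_{i\leq r<j}(ij)$. By (\ref{split}) and (\ref{relations}),
\[
[X_{[r]}^*,X_{[r]}]+[Y_{[r]}^*,Y_{[r]}]=\sum_{i,j\leq r}\kappa_{ij}=\tfrac1n\big(r(n-r)-m\Omega_r\big).
\]
If an operator $a$ preserves a subspace $U$ with orthogonal projection $\Pi$, then
$\tr(\Pi[a^*,a])=-\|\Pi a(1-\Pi)\|^2\leq0$. Therefore, for an $\Omega_r$-stable subspace $U$,
\begin{equation}\label{king}
\tr_U\big(r(n-r)-m\Omega_r\big)\quad
\begin{cases}
\leq0&\text{if $U$ is stable under }X_{[r]},Y_{[r]},\\
\geq0&\text{if $U$ is stable under }X_{[r]}^*,Y_{[r]}^*.
\end{cases}
\end{equation}

\begin{lem}[cf.\ {\cite[Section 3]{griffeth}}]\label{socle}
Let $V\subset\Lrm_c$ be a nonzero $W$-stable subspace.
\begin{enumerate}
\item If $V$ is stable under all $X_i,Y_i$, then $\e V\neq0$.
\item If $c>1$ and $V$ is stable under all $X_i^*,Y_i^*$, then $\e_-V\neq0$.
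\end{enumerate}
\end{lem}
\begin{proof}
(1) The $X_i,Y_i$ are commuting nilpotent operators. So their common kernel $V_0$ in $V$ is nonzero, and it is $W$-stable. Let $r\leq n$ be maximal such that $S_r$ fixes some nonzero $v\in V_0$, and suppose that $r<n$. For $j>r$, the vector $v+\sum_{i\leq r}(ij)v$ is fixed by a conjugate of $S_{r+1}$, so it is zero. Hence $\Omega_rv=-(n-r)v$. Now (\ref{king}) for $U=\C v$ gives $(n-r)(r+m)\leq0$, which is false.

(2) Argue in the same way with the adjoint operators and the sign character. One obtains $\Omega_rv=(n-r)v$ and then $(n-r)(r-m)\geq0$. This is false when $r<n<m$.
\end{proof}

\begin{coro}\label{generation}
Let $c>1$.
\begin{enumerate}
\item $F_i\Lrm_c=\sum_{a+b=i}F_a^\Bern\Hrm_c\cdot F_b\e_-\Lrm_c$.
\item The element $\delta\in\Lrm_c$ has level $0$, and $\epsilon(\delta(Y)\delta)\neq0$.
\end{enumerate}
\end{coro}
\begin{proof}
(1) The inclusion $\supset$ follows from (\ref{split}). By Lemma \ref{socle}(2), the Hermitian orthogonal complement of $\C[X,Y]\e_-\Lrm_c$ is zero. So $\Lrm_c^i$ is spanned by $\e_-\Lrm_c^i$ and the vectors $X_jv,Y_jv$ with $v\in\Lrm_c^{i-1}$. These vectors are congruent to $x_jv,y_jv$ modulo $F_{i-2}$. The inclusion $\subset$ follows by induction on $i$.

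(2) The $X_i^*$ kill $1$, so they kill $\C[Y^*]\cdot1$. By Lemma \ref{socle}(2), this space contains a nonzero vector $a(Y^*)1$ with $a$ alternating. Since $a$ is $\delta$ times a symmetric polynomial, Lemma \ref{invariants} shows that $\delta(Y^*)1\neq0$. This vector has level $0$. It is alternating of polynomial degree $\binom n2$, so it is a multiple of $\delta$. Finally, $\delta(Y)\delta(Y)^*1$ is nonzero and has weight $-\drm$, so it is a nonzero constant.
\end{proof}

\begin{prop}\label{hooks}
If $c>1$, every submodule $T\subset\Lrm_c$ satisfies
\[
\frac{\dim\e_-T}{\dim\e_-\Lrm_c}\leq\frac{\dim\e T}{\dim\e\Lrm_c}.
\]
\end{prop}
\begin{proof}
Let $\nu_r$ be the multiplicity of $\wedge^r\hfrak$ in $T$, so that $\nu_0=\dim\e T$ and $\nu_{n-1}=\dim\e_-T$. For $1\leq r<n$, let $U\subset T$ be the subspace on which $S_r\times S_{n-r}$ acts by $\mathrm{sign}\boxtimes\mathrm{triv}$. It is stable under $X_{[r]}$, $Y_{[r]}$ and $\Omega_r$.

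This character induces to $\wedge^r\C^n=\wedge^{r-1}\hfrak\oplus\wedge^r\hfrak$. So $U$ is a direct sum of lines, one from each summand $\wedge^{r-1}\hfrak$ or $\wedge^r\hfrak$ of $T$. The sum of all transpositions of $S_n$ acts on $\wedge^s\hfrak$ by $\binom{n-s}2-\binom{s+1}2$. The sum of those in $S_r\times S_{n-r}$ acts on $U$ by $\binom{n-r}2-\binom r2$. Their difference $\Omega_r$ thus acts by $n-r$ on the lines of the first kind and by $-r$ on those of the second. Now (\ref{king}) reads
\[
\nu_r\leq\frac{(n-r)(m-r)}{r(m+n-r)}\,\nu_{r-1}.
\]
The constants are positive. For $T=\Lrm_c$ both cases of (\ref{king}) apply, so equality holds, and the product of the constants is $\dim\e_-\Lrm_c/\dim\e\Lrm_c$. Chaining the inequalities for $r=1,\dots,n-1$ proves the claim.
\end{proof}

\section{The grading is compatible with the shift}\label{sec:shift}

\subsection{Cubic operators}
Define $W$-invariant elements $\pi_0,\dots,\pi_3$ and $\Theta$ of $\Hrm_c$ by
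\[
\sum_i(x_i+sy_i)^3=\sum_{a=0}^3\binom3as^a\pi_a,\qquad \Theta=[\pi_0,\pi_3]-3[\pi_1,\pi_2].
\]
Then $\pi_0=p_3(x)$, $[\fbf,\pi_a]=(a-3)\pi_{a+1}$ and $[\ebf,\pi_a]=-a\pi_{a-1}$. These formulas show that $\Theta$ commutes with $\mathfrak{sl}_2$. Let $\Cas$ be the Casimir element of $\mathfrak{sl}_2$, and let $P_a$ be the degree $1$ component of $\pi_a$ on $\Lrm_c$.

\begin{lem}\label{cubic}\leavevmode
\begin{enumerate}
\item There are scalars $\gamma,\gamma'$ such that $\Theta=\gamma\Cas+\gamma'$ on $\e\Lrm_c$.
\item On $\Lrm_c$ we have $\pi_a=P_a+(-1)^aP_{3-a}^*$, and the degree $0$ component of $\Theta$ is $\sum_a\binom3a[P_a^*,P_a]$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The algebra $\operatorname{gr}(\e\Hrm_c\e)=\C[\hfrak\oplus\hfrak^*]^W$ is commutative, so $\Theta\e$ has Bernstein degree at most $5$. By Weyl's theorem this algebra is generated by the sums $\sum_ix_i^ay_i^b$ with $a+b\geq2$. As $\mathfrak{sl}_2$-modules, its components of degree $2$ and $4$ are therefore quotients of $S^2\C^2$ and of $S^4\C^2\oplus S^2(S^2\C^2)$. Its odd components have no vectors of weight zero. So its $\mathfrak{sl}_2$-invariants of degree at most $5$ are spanned by $1$ and the degree $4$ symbol of $\Cas$. Subtracting leading terms from $\Theta\e$ proves (1).

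(2) For real $s$, put $Z_i^+=X_i+sY_i$ and $Z_i^-=sX_i^*-Y_i^*$, of degrees $1$ and $-1$. Then
\[
x_i+sy_i=Z_i^++Z_i^-,\qquad (y_i-sx_i)^*=Z_i^+-Z_i^-.
\]
By Lemma \ref{invariants}, $\sum_i(Z_i^\pm)^3=0$, so $\pi_a$ has components in degrees $\pm1$ only. The terms of degree $-1$ in $\sum_i(Z_i^+\pm Z_i^-)^3$ contain $Z_i^-$ twice, so they do not depend on the sign. Since $\sum_i(y_i-sx_i)^3=\sum_a\binom3a(-s)^a\pi_{3-a}$, the degree $-1$ component of $\pi_a$ is $(-1)^aP_{3-a}^*$. Substituting into $\Theta$ gives the last claim.
\end{proof}

\subsection{Homogeneity of $\iota$}
\begin{prop}\label{shift}
For $c>1$, the map $\iota:\e\Lrm_{c-1}\to\e_-\Lrm_c$ preserves weight, degree and level.
\end{prop}
\begin{proof}
The map $\iota$ commutes with $\ebf$, $\fbf$ and $p_3(x)$, hence with $\hbf$, $\Cas$, the $\pi_a$ and $\Theta$. In particular it preserves weights. By Lemma \ref{cubic}(1) for $c-1$, an identity $\Theta=\gamma\Cas+\gamma'$ holds on the source of $\iota$, and so the same identity holds on the target. As $\Cas$ has degree $0$, Lemma \ref{cubic}(2) gives
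\begin{equation}\label{moment}
\sum_a\binom3a[P_a^*,P_a]=\gamma\Cas+\gamma'\qquad\text{on both $\e\Lrm_{c-1}$ and $\e_-\Lrm_c$.}
\end{equation}

Let $\phi$ be the nonzero homogeneous component of $\iota$ of largest degree. It commutes with $\mathfrak{sl}_2$, which acts in degree $0$. It commutes with $P_a$, by taking top components in $\iota\pi_a=\pi_a\iota$. By (\ref{moment}), Lemma \ref{adjoint} applies to the operators $\binom3a^{1/2}P_a$. So $\phi$ commutes with the $P_a^*$, and hence with the $\pi_a$. By (\ref{brackets}),
\[
[\pi_1,p_r(x)]=r\big(p_{r+1}(x)-\tfrac1np_2(x)p_{r-1}(x)\big).
\]
By induction on $r$, starting from $p_2(x)=2\ebf$, the map $\phi$ commutes with every $p_r(x)$.

Now $\e\Lrm_{c-1}=\C[\hfrak]^W\cdot1$, and $\phi(1)\in\C\delta$ because $\phi$ preserves weights. Hence $\phi$ is a nonzero multiple of $\iota$, which means that $\iota$ is homogeneous. Its degree is $0$, since $1$ and $\delta$ have the same weight and, by Corollary \ref{generation}(2), the same level.
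\end{proof}

\section{Symbols and the punctual Hilbert scheme}\label{sec:symbol}

\subsection{The symbol map}
Let $\C[t]=\C[t_1,\dots,t_{n-1}]$, and put
\[
t(z)=\sum_{r=1}^{n-1}t_rz^r,\qquad Q=\sum_{r=1}^{n-1}\frac{t_r}{r+1}\,p_{r+1}(y).
\]
$\spadesuit$ All linear maps are extended $\C[t]$-linearly.

In $y_i=Y_i+X_i^*$, the first term preserves the level and the second lowers it. Since $p_r(Y)=0$ by Lemma \ref{invariants}, each $p_r(y)$ strictly lowers the level. Let $D$ be the component of $Q$ which lowers the level by exactly $1$. It commutes with $W$. The components of highest level in $[Q,y_i]=0$ and in (\ref{brackets}) give
\begin{equation}\label{D}
[D,Y_i]=0,\qquad [D,X_i]=t(Y_i).
\end{equation}

\begin{defn}
The \emph{symbol} of $v\in\Lrm_c$ is $\sigma_c(v)=\epsilon(\exp(D)v)\in\C[t]$. We write $\bar\sigma_c:\e\Lrm_c\to\C[t]$ for the restriction of $\sigma_c$, regarded as a $\C$-linear map, and we put
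\[
T_c=\{v\in\Lrm_c\mid\sigma_c(a(Y)v)=0\text{ for every polynomial }a\}.
\]
\end{defn}
The map $\sigma_c$ is $W$-invariant. By (\ref{D}), $\exp(D)(X_i-t(Y_i))=X_i\exp(D)$. Also $\epsilon\circ X_i=0$, because $X_i$ raises the weight. So $\sigma_c$ kills the image of $X_i-t(Y_i)$, and therefore
\begin{equation}\label{substitute}
\sigma_c\big(a(X,Y)v\big)=\sigma_c\big(a(t(Y_1),\dots,t(Y_n),Y)v\big)
\end{equation}
for every polynomial $a$. In particular, $T_c$ is a submodule.

For $g_1,\dots,g_n\in\C[u,z]$, let $\Delta_g\in\C[t]$ be the determinant of the matrix of coefficients of $1,z,\dots,z^{n-1}$ in $g_1(t(z),z),\dots,g_n(t(z),z)$. Let $E\subset\C[t]$ be the $\C$-span of all $\Delta_g$. Let $E^\ell$ be the $\C$-span of the products of $\ell$ elements of $E$.

\begin{lem}\label{symbols}
We have $\e T_c=\Ker\bar\sigma_c$. If $c>1$, then
\[
\e_-T_c=\iota(\Ker\bar\sigma_{c-1})\qquad\text{and}\qquad\im\bar\sigma_c\supset E\cdot\im\bar\sigma_{c-1}.
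\]
\end{lem}
\begin{proof}
For $v\in\e\Lrm_c$, symmetrizing $a$ does not change $\sigma_c(a(Y)v)$. By Lemma \ref{invariants} this value is $a(0)\sigma_c(v)$, which proves the first claim.

Let $c>1$ and $f\in\e\Lrm_{c-1}$. In the same way, antisymmetrizing $a$ shows that $\sigma_c(a(Y)\iota f)$ is a multiple of $\sigma_c(\delta(Y)\iota f)$. By Proposition \ref{shift}, $\iota$ commutes with $D$. Also $\epsilon\circ\delta(Y)\circ\iota$ vanishes on all weight spaces but the lowest. Hence
\[
\sigma_c(\delta(Y)\iota f)=\epsilon\big(\delta(Y)\,\iota(\exp(D)f)\big)=\lambda\,\sigma_{c-1}(f),\qquad\lambda=\epsilon(\delta(Y)\delta).
\]
Here $\lambda\neq0$ by Corollary \ref{generation}(2), and the second claim follows.

Finally, the vector $\det(g_j(X_i,Y_i))\,\iota f$ lies in $\e\Lrm_c$. By Lemma \ref{invariants}, homogeneous alternating polynomials in $Y$ of degree greater than $\binom n2$ act by zero. So $\det(g_j(t(Y_i),Y_i))=\pm\Delta_g\,\delta(Y)$. By (\ref{substitute}), our vector has symbol $\pm\lambda\Delta_g\,\sigma_{c-1}(f)$.
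\end{proof}

\subsection{A dimension count}
Let $\mathcal Z$ be the punctual Hilbert scheme, that is, the reduced variety of ideals of codimension $n$ in $\C[u,z]/(u,z)^n$. We take it in its Pl\"ucker embedding.

\begin{thm}\label{degree}\leavevmode
\begin{enumerate}
\item \textup{(Brian\c con \cite{briancon})} The ideals $(z^n,u-t(z))$, $t\in\C^{n-1}$, are dense in $\mathcal Z$.
\item \textup{(Haiman \cite{haiman}, Garsia--Haiman \cite{gh})} The Hilbert polynomial of $\mathcal Z$ is
\[\chi(\mathcal Z,\mathcal O(\ell))=\frac1{\ell n+1}\binom{\ell n+n}{n}.\]
\end{enumerate}
\end{thm}
In (2), \cite{haiman} identifies the equivariant Euler characteristic with the higher $q,t$-Catalan number by torus localization, and \cite{gh} gives its value at $q=t=1$. We need only the leading term $(\ell n)^{n-1}/n!$, which says that $\mathcal Z$ has degree $n^{n-2}$.

The space $E$ is the span of the Pl\"ucker coordinates of the ideal $(z^n,u-t(z))$. By (1), $\dim E^\ell$ is thus the Hilbert function of $\mathcal Z$. By (2) and Theorem \ref{beg},
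\begin{equation}\label{asymptotic}
\dim E^\ell\sim\frac{(\ell n)^{n-1}}{n!}\sim\dim\e\Lrm_{c+\ell}\qquad\text{as }\ell\to\infty.
\end{equation}

\begin{ex}
For $n=3$, a basis of $E$ is $1,t_1,t_1^2,t_1^3,t_2$. So $E^\ell$ is spanned by the $t_1^at_2^b$ with $a+3b\leq3\ell$, and its dimension is $(\ell+1)(3\ell+2)/2$. On the other hand, $\dim\e\Lrm_{m/3+\ell}=(m+3\ell+1)(m+3\ell+2)/6$.
\end{ex}

\begin{prop}\label{vanishing}
We have $T_c=0$.
\end{prop}
\begin{proof}
Put $\rho_c=\dim\Ker\bar\sigma_c/\dim\e\Lrm_c$. By Lemma \ref{symbols}, Proposition \ref{hooks} for the submodule $T_{c+1}$ says that $\rho_c\leq\rho_{c+1}$. Since $\sigma_c(1)=1$, the same lemma gives $\im\bar\sigma_{c+\ell}\supset E^\ell$. Hence, for every $\ell\geq1$,
\[
\rho_c\leq\rho_{c+\ell}\leq1-\frac{\dim E^\ell}{\dim\e\Lrm_{c+\ell}}.
\]
The right side tends to $0$ by (\ref{asymptotic}). So $\e T_c=0$, and $T_c=0$ by Lemma \ref{socle}(1).
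\end{proof}

\section{Concluding the proof}\label{sec:finish}

\subsection{The identity $F=F^\alg$}
\begin{prop}\label{F=alg}
For every $m\geq1$ coprime to $n$, we have $F=F^\alg$ on $\Lrm_{m/n}$. For $m,n>1$, the flip preserves $F$.
\end{prop}
\begin{proof}
The space $(F_i\Lrm_c)(k)$ is spanned by the vectors of weight $k$ and level at most $\lfloor(i+k)/2\rfloor$. By (\ref{falg}), we must show that $N_j$ is the span of the vectors of level at most $j$. Both spaces are zero for $j<0$, so let $j\geq0$. Since every $p_r(y)$ lowers the level, vectors of level at most $j$ lie in $N_j$.

Conversely, let $0\neq v\in N_j$. Let $v_r\neq0$ be its component of highest level $r$, and suppose that $r>j$. Then $D^rv_r=Q^rv=0$. As $\epsilon$ vanishes in positive levels, (\ref{D}) gives
\[
\sigma_c(a(Y)v_r)=\tfrac1{r!}\,\epsilon\big(a(Y)D^rv_r\big)=0\qquad\text{for all }a.
\]
So $v_r\in T_c$, contradicting Proposition \ref{vanishing}. This proves $F=F^\alg$.

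By Lemma \ref{invariants}, the Fourier transform $\Phi$ preserves $F$. Applying it to (\ref{falg}) gives
\begin{equation}\label{fring}
(F_i\Lrm_c)(k)=\{v\in\Lrm_c(k)\mid\mfrak^{\lfloor(i-k)/2\rfloor+1}\,v=0\},
\end{equation}
where $\mfrak$ now acts by multiplication. On $\e\Lrm_c$ this description involves only the graded algebra structure and the number $\drm$, which is symmetric in $m$ and $n$. So the flip preserves $F$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Proposition \ref{F=alg}, it suffices to check that $F$ obeys the three rules of Definition \ref{def:ind}, since these determine $F^\ind$ by the Euclidean algorithm.

If $m=1$, then $\Lrm_c=\C\cdot1$ lies in degree $\drm=0$. If $1<m<n$, the flip preserves $F$ by Proposition \ref{F=alg}. If $m>n$, then Corollary \ref{generation}(1) and Proposition \ref{shift} give
\[
F_i\Lrm_c=\sum_{a+b=i}F_a^\Bern\Hrm_c\cdot F_b\e_-\Lrm_c=\sum_{a+b=i}F_a^\Bern\Hrm_c\cdot\iota(F_b\e\Lrm_{c-1}).
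\]
Hence $F^\ind=F=F^\alg$ on $\Lrm_{m/n}$ for $m>n$, and on $\e\Lrm_{m/n}$ for all $m$. \qed

\end{document}
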